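\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A porous medium equation with arbitrary inhomogeneous absorption: universality versus conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behavior of non-negative, compactly supported solutions to
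$$
\partial_tu=\Delta u^m-\varrho(x)u^p
$$
in $\real^N$, $N\geq1$, for $1<m<p$ and an \emph{arbitrary} locally bounded weight $\varrho\geq0$. We prove that exactly one of two things happens: either any two solutions are asymptotically equivalent, pointwise and together with their free boundaries, or the equation has an asymptotic conservation law. Moreover, two-sided bounds with constants independent of the data always imply the first alternative. No self-similarity is needed. For a class of weights containing powers, polynomials, periodic functions and many oscillating radial functions, we deduce that for $N\geq2$ the initial data are forgotten if and only if
$$
\int_{|x|>1}\varrho(x)|x|^{2-N-N(p-m)}\,dx=\infty,
$$
and we find the sharp rates of decay and expansion. In particular, we identify the asymptotic profiles for $\varrho=|x|^{\sigma}$ and $p\leq m+(\sigma+2)/N$, a range left open by Iagar and Munteanu. We also characterize all weights allowing mass to survive when $N\geq3$, and show that absorption on a half-space has two critical exponents.
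\end{abstract}

\section{Introduction and main results}

This paper is concerned with the behavior as $t\to\infty$ of solutions to the absorption-diffusion equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m-\varrho(x)u^p, \qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
N\geq1, \qquad 1<m<p<\infty, \qquad 0\leq\varrho\in L^{\infty}_{\rm loc}(\real^N).
\end{equation}
We denote by $\cS$ the set of solutions whose initial condition $u_0$ is continuous, non-negative, compactly supported and not identically zero. We write $M(t)=\|u(t)\|_1$ for the mass and $M_{\infty}$ for its limit as $t\to\infty$.

The two terms in the right hand side of Eq. \eqref{eq1} treat the initial condition in opposite ways. Diffusion remembers it: when $\varrho=0$, a solution approaches the Barenblatt solution $\cB_M$ with its own mass $M$. Absorption acts more strongly on larger solutions, and thus tends to erase the differences between them. Our goal is to decide which of these effects prevails.

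For $\varrho=1$ the answer is classical. If $p>m+2/N$, some mass survives and selects a Barenblatt solution. If $p<m+2/N$, all of $\cS$ is attracted by a single very singular self-similar solution, see \cite{KP86, PT86, KU87, KV88}. If $p=m+2/N$, the attractor is a Barenblatt profile with a logarithmic correction, again independent of the data \cite{GV91}. For non-constant weights, the expansion of supports was investigated in dimension one by Peletier and Tesei \cite{PT85}. Iagar and Munteanu \cite{IM1} classified the radial self-similar solutions for $\varrho=|x|^{\sigma}$, $\sigma>0$. They found a unique compactly supported one when
$$
p<p_F(\sigma):=m+\frac{\sigma+2}{N},
$$
and pointed to the large time behavior, also with more general weights, as the next step. Their second paper \cite{IM2} proves the uniqueness conjecture of \cite{IM1} and obtains the asymptotic behavior for many classes of data, but explicitly leaves aside compactly supported data for $m<p\leq p_F(\sigma)$. Power weights with $p\leq m$ are considered in \cite{IL26, IM3}. The convergence results in these works rely on a scaling invariance of the equation, or of a limit equation, to produce a candidate profile. For a general weight there is no such candidate, and we compare solutions directly with each other.

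\medskip

\noindent \textbf{Main results.} For $\lambda>0$ and $u,v\in\cS$ we put $S_{\lambda}u(x,t)=\lambda u(x,\lambda^{m-1}t)$ and
\begin{equation}\label{Lambda}
\Lambda(v,u)=\inf\{\lambda>1: \ v(t)\leq\lambda S_{\lambda}u(t) \text{ in } \real^N \text{ for all large } t\}.
\end{equation}
This number is always finite (Lemma \ref{lem.basic}). We call Eq. \eqref{eq1} \emph{universal} if $\Lambda(v,u)=1$ for all $u,v\in\cS$. In other words, for any two solutions and any $\lambda>1$,
\begin{equation}\label{univ}
\lambda^{-2}u(x,\lambda^{1-m}t)\leq v(x,t)\leq\lambda^2u(x,\lambda^{m-1}t) \qquad \text{for all } x\in\real^N \text{ and all large } t.
\end{equation}
In particular, the times at which the two free boundaries reach a point $x$ have ratio tending to one as $|x|\to\infty$. Since $\max\{u,v\}\leq\lambda S_{\lambda}u$ for large $t$, and $L^q$ norms do not increase in time, it also follows that
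$$
\|u(t)-v(t)\|_q=o(\|u(t)\|_q) \qquad \text{as } t\to\infty, \quad 1\leq q<\infty.
$$

To describe the obstruction to universality, we call \emph{test function} on $[0,T]$ any continuous $\psi\geq0$ with $\partial_t\psi,\Delta\psi\in L^1_{\rm loc}(\real^N\times[0,T])$, and we set
\begin{equation}\label{defect}
\cE_s^t(u,\psi)=\int_s^t\int\left(u|\partial_t\psi|+u^m|\Delta\psi|+\varrho u^p\psi\right).
\end{equation}
We say that $u\in\cS$ \emph{carries an asymptotic conservation law} if there is $C>0$ such that, for every $T>0$, some test function satisfies
\begin{equation}\label{law}
\int u(t)\psi(t)\,dx\geq1 \quad \text{for } t\in[0,T], \qquad \cE_0^T(u,\psi)\leq C.
\end{equation}
Thus $\psi$ is stationary, harmonic and unaffected by the absorption, up to errors which are \emph{separately} integrable in time. The simplest example is $\psi=1/M_{\infty}$ when $M_{\infty}>0$. Our main theorem states that there is no other way of remembering the data.

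\begin{theorem}\label{th.main}
Assume only \eqref{range}. The following statements are equivalent.

(a) Eq. \eqref{eq1} is universal.

(b) There is $u\in\cS$ such that $\sup_{v\in\cS}\Lambda(v,u)<\infty$.

(c) No solution in $\cS$ carries an asymptotic conservation law.

\noindent Moreover, their validity is unchanged if $\varrho$ is multiplied by a measurable function bounded between two positive constants.
\end{theorem}

The equivalence of (a) and (b) says that $\sup_v\Lambda(v,u)$ equals either $1$ or $\infty$. Rough estimates, with no control on the constants except their independence of the data, thus yield exact asymptotics. For semilinear equations, a convexity argument of Marcus and V\'eron \cite{MV98} turns two-sided bounds into uniqueness in a similar spirit. That argument uses linear combinations of solutions, which are not available for Eq. \eqref{eq1}.

We next determine, still for every weight, when the mass provides a conservation law. Throughout the paper,
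$$
\gamma=N(m-1)+2, \qquad d=Np-\gamma=N-2+N(p-m).
$$

\begin{theorem}\label{th.mass}
Assume \eqref{range} and $N\geq3$. If the linear equation
\begin{equation}\label{schr}
\Delta h=Vh \quad \text{in } \real^N, \qquad V(x)=\varrho(x)(1+|x|)^{-N(p-m)},
\end{equation}
has a bounded positive solution, then every $u\in\cS$ satisfies $M_{\infty}>0$ and $\|u(t)-\cB_{M_{\infty}}(t)\|_1\to0$. Otherwise, $M_{\infty}=0$ for every $u\in\cS$.
\end{theorem}

By the work of Grigor'yan and Hansen \cite{GH98}, such a solution $h$ exists exactly when $\varrho(x)(1+|x|)^{-d}$ is integrable outside a set which is thin at infinity. This suggests introducing
$$
I(R)=1+\int_{B_R}\frac{\varrho(x)\,dx}{(1+|x|)^d}, \qquad \mu_R=I(R)^{-1/(p-m)}, \qquad \cT(R)=\mu_R^{1-m}R^{\gamma},
$$
where $B_R=\{|x|<R\}$. We denote by $\cR(t)$ the inverse of the increasing function $\cT$. Theorem \ref{th.main} becomes completely explicit under the doubling condition
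\begin{equation}\label{doubling}
I(2R)\leq D\,I(R) \qquad \text{for some } D>1 \text{ and all } R>0,
\end{equation}
together with either of the following hypotheses, in which $\Omega_r=B_{2r}\setminus B_r$.

\smallskip

(H1) $\varrho$ lies between two positive multiples of a radial function.

(H2) $\omega(r):=\|\varrho\|_{L^{\infty}(\Omega_r)}$ is positive for large $r$, and every weak-$*$ limit point in $L^{\infty}(\Omega_1)$ of $\varrho(r\,\cdot)/\omega(r)$ as $r\to\infty$ is positive almost everywhere.

\smallskip

\noindent These assumptions cover $|x|^{\sigma}$, positive powers of $|P(x)|$ for any polynomial $P\not\equiv0$, and all non-trivial periodic weights. They also cover weights such as $(1+|x|)^{\sin\ln\ln(e+|x|)}$, which have no asymptotic homogeneity.

\begin{theorem}\label{th.test}
Assume \eqref{range}, \eqref{doubling}, either (H1) or (H2), and $d>0$ (which is automatic for $N\geq2$). Then Eq. \eqref{eq1} is universal if and only if $I(\infty)=\infty$. More precisely, the following holds for every $u\in\cS$.

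(a) If $I(\infty)<\infty$, then $M_{\infty}>0$ and $\|u(t)-\cB_{M_{\infty}}(t)\|_1\to0$.

(b) If $I(\infty)=\infty$, there are $c,C>0$ independent of $u$ such that, for all large $t$,
\begin{equation}\label{twosided}
c\left(\frac{\cR(t)^2}{t}\right)^{1/(m-1)}\one_{B_{c\cR(t)}}\leq u(t)\leq C\left(\frac{\cR(t)^2}{t}\right)^{1/(m-1)}\one_{B_{C\cR(t)}}.
\end{equation}
In particular, $M(t)$ is comparable to $I(\cR(t))^{-1/(p-m)}$.

(c) If $I(\infty)=\infty$ and $I(2R)/I(R)\to1$ as $R\to\infty$, then
\begin{equation}\label{slow}
\|u(t)-\cB_{M(t)}(t)\|_{\infty}=o(\|u(t)\|_{\infty}), \qquad M(t)\sim\left[(p-m)\kappa I(\cR(t))\right]^{-1/(p-m)},
\end{equation}
where $\kappa=\int_0^{\infty}\cB_1(y,s)^p\,ds$ with $|y|=1$.
\end{theorem}

For pure powers we obtain the following, in every dimension.

\begin{corollary}\label{cor.power}
Let $N\geq1$, $\varrho=|x|^{\sigma}$ with $\sigma>0$, and $u\in\cS$.

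(a) If $m<p<p_F(\sigma)$, let $U(x,t)=t^{-\alpha}f(|x|t^{-\beta})$ be the self-similar solution given by \cite[Theorem 1.2(a)]{IM1}, whose profile is positive exactly on a bounded interval $[0,\xi_0)$. Here $\alpha=(\sigma+2)/L$, $\beta=(p-m)/L$ and $L=\sigma(m-1)+2(p-1)$. Then $t^{\alpha}\|u(t)-U(t)\|_{\infty}\to0$, and $|x|t^{-\beta}\to\xi_0$ uniformly on the free boundary of $u(t)$.

(b) If $p=p_F(\sigma)$, then the first relation in \eqref{slow} holds, with
$$
M(t)\sim\left[\frac{\sigma+2}{N}\,\ln t\int|x|^{\sigma}\cB_1(x,1)^p\,dx\right]^{-N/(\sigma+2)}.
$$
\end{corollary}

Conservation laws other than the mass do occur, even for very simple weights.

\begin{theorem}\label{th.half}
Let $N\geq2$ and $\varrho=\one_{\{x_1<0\}}$. Then Eq. \eqref{eq1} is universal if
$$
m+\frac{2}{N+1}<p<m+\frac{2}{N}.
$$
It is not universal if $p>m+2/N$, nor if $m<p<m+2/(N+1)$. In the last case, every $u\in\cS$ has $M_{\infty}=0$, while $\int (x_1)_+u(x,t)\,dx$ has a finite positive limit.
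\end{theorem}

A critical exponent linked to the first moment is known for absorption inside a half-line with a Dirichlet condition \cite{GPV95}, where the moment survives for large $p$. Here it survives for small $p$, because the absorbing region then acts as a wall.

\medskip

\noindent \textbf{Open problems.} We expect that, for radial weights and $N\geq2$, the integral test for universality holds without \eqref{doubling}, but we have not proved this. We also do not treat the two borderline exponents in Theorem \ref{th.half}.

\medskip

\noindent \textbf{Organization of the paper.} Section \ref{sec.prep} collects some consequences of the rescaling $S_{\lambda}$. The central step comes in Section \ref{sec.adj}, where we show that solutions to the adjoint of the linearized equation are almost stationary and almost harmonic, with a constant depending only on $m$ and $p$. This estimate replaces any study of the free boundary or of the geometry of $\varrho$. The rough bounds needed in the applications are obtained in Section \ref{sec.bounds}, and the theorems are proved in Section \ref{sec.thm}.

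\section{The rescaling. Some preparatory results}\label{sec.prep}

Solutions to Eq. \eqref{eq1} are subsolutions to the porous medium equation. On a bounded time interval they therefore see $\varrho$ only on a bounded set, where the absorption is a monotone Lipschitz perturbation. We freely use the standard theory in this setting, both in $\real^N$ and on a flat torus: existence, continuity, comparison, $L^1$ contraction and the energy inequality, see \cite{DiB83, VPME}.

We also use the following classical estimates \cite{VPME}, with a large constant $C_0=C_0(N,m)$. If $u_0$ has mass at most $\mu$ and vanishes outside $B_R$, then
\begin{equation}\label{pme}
u(t)\leq C_0\mu\ell^{-N}, \qquad u(t)=0 \ \text{ outside } B_{R+C_0\ell}, \qquad \text{where } \ell=(\mu^{m-1}t)^{1/\gamma}.
\end{equation}
If $u$ vanishes outside $B_R$ up to time $t$, the universal bound for the Dirichlet problem gives
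\begin{equation}\label{giant}
u(t)\leq C_0(R^2/t)^{1/(m-1)}.
\end{equation}
Setting $\tau(\mu,R)=\mu^{1-m}R^{\gamma}$, the function
\begin{equation}\label{scal}
\mu^{-1}R^Nu(Ry,\tau(\mu,R)s) \quad \text{solves \eqref{eq1} with weight} \quad \mu^{p-m}R^{N-d}\varrho(Ry).
\end{equation}
Finally, integrating the equation in time gives
\begin{equation}\label{W}
\Delta W(t)=u(t)+A(t)-u_0, \qquad W(t):=\int_0^tu^m\,ds, \quad A(t):=\varrho\int_0^tu^p\,ds.
\end{equation}

Part (a) of the first lemma is the well-known argument of B\'enilan and Crandall \cite{BC81}. For self-similar solutions, the same supersolutions are used in \cite{IM1}.

\begin{lemma}\label{lem.basic}
Let $u,v,w\in\cS$.

(a) $S_{\lambda}u$ solves \eqref{eq1} with weight $\lambda^{m-p}\varrho$, so it is a supersolution for $\lambda\geq1$. The maps $\lambda\mapsto S_{\lambda}u(x,t)$ and $t\mapsto t^{1/(m-1)}u(x,t)$ are non-decreasing.

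(b) On any compact set, $u(t)>0$ for all large $t$.

(c) $\Lambda(w,u)\leq\Lambda(w,v)\Lambda(v,u)<\infty$, and $\Lambda(u(\cdot+t_1),u)=1$ for any $t_1\geq0$.
\end{lemma}
\begin{proof}
(a) The first statement is a direct calculation. Comparison then gives $S_{\lambda}u\geq u$ for $\lambda\geq1$, which is equivalent to both monotonicity properties.

(b) Take a ball $B$ containing the compact set and the support of $u_0$. In $B$ we have $A\leq KW$ for a constant $K$, hence $(-\Delta+K)W(t)\geq u_0-u(t)$. The Dirichlet Green function of $-\Delta+K$ in $B$ is positive and $\|u(t)\|_{\infty}\to0$. Thus $W(t)>0$ on the compact set for large $t$, and by (a) the same holds for $u(t)$.

(c) The first inequality follows from $S_{\lambda}S_{\lambda'}=S_{\lambda\lambda'}$. By (a), $u(t+t_1)\leq S_{\lambda}u(t)$ as soon as $t+t_1\leq\lambda^{m-1}t$, which proves the last statement. By (b), $v_0\leq\lambda u(t_1)$ for some $t_1$ and $\lambda>1$. Then $v\leq S_{\lambda}(u(\cdot+t_1))$, so $\Lambda(v,u)\leq\lambda$.
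\end{proof}

We next record how $\cE$ controls moments. Note that $\cE$ is non-decreasing in its first argument.

\begin{lemma}\label{lem.moment}
(a) If $u\in\cS$, $\psi$ is a test function and $s\leq t$, then
\begin{align}
\left|\int u(t)\psi(t)\,dx-\int u(s)\psi(s)\,dx\right|&\leq\cE_s^t(u,\psi), \label{mom1}\\
\int u(s)|\psi(t)-\psi(s)|\,dx&\leq(t/s)^{1/(m-1)}\cE_s^t(u,\psi) \qquad (s>0). \label{mom2}
\end{align}

(b) Suppose that $T_n\to\infty$ and that $\cE_0^{T_n}(u_n,\psi_n)$ is bounded. Along a subsequence, the following holds: for every $\eps>0$ there is $t_*>0$ such that $\lim_n\cE_{t_*}^T(u_n,\psi_n)<\eps$ for all $T>t_*$.
\end{lemma}
\begin{proof}
Estimate \eqref{mom1} follows from the weak formulation after mollifying $\psi$. For \eqref{mom2}, use $u(s)\leq(t/s)^{1/(m-1)}u(t')$ for $t'\in[s,t]$. For (b), Helly's theorem gives a subsequence of the functions $T\mapsto\cE_0^T(u_n,\psi_n)$ converging pointwise to a bounded non-decreasing function. Choose $t_*$ where the latter is within $\eps/2$ of its supremum.
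\end{proof}

Let $\overline W(r,t)$ be the mean of $W(t)$ over the sphere $|x|=r$, and let $\omega_N$ be the area of the unit sphere. If $u_0$ vanishes outside $B_R$, then \eqref{W} shows that $W(t)$ is subharmonic there, and that
\begin{equation}\label{flux}
-\omega_Nr^{N-1}\partial_r\overline W(r,t)=\Phi(r,t):=\int_{|x|>r}(u(t)+A(t))\,dx, \qquad r\geq R.
\end{equation}

\begin{lemma}\label{lem.prop}
For every $T>0$ there is $\delta=\delta(T,N,m)>0$ with the following property. Let $u_0$ have mass at most $\mu$ and vanish outside $B_R$, and put $t'=T\tau(\mu,R)$. If $\overline W(r,2t')\leq\delta\mu R^{2-N}$ for some $r\geq2R$, then $u(t')=0$ outside $B_{r+2R}$.
\end{lemma}
\begin{proof}
By \eqref{scal} we may take $\mu=R=1$. The function $W(2T)$ is supported in a ball whose radius depends only on $T,N,m$, and $\overline W$ is non-increasing in $r\geq1$. The mean value inequality thus gives $W(x,2T)\leq C_T\delta$ for $|x|\geq r+1$. By \eqref{pme}, $u$ vanishes in this region up to a time $c(N,m)>0$. Lemma \ref{lem.basic}(a) gives $tu^m(x,t)\leq CW(x,2t)$. Hence $u\leq C_T\delta^{1/m}$ for $|x|\geq r+1$ and $t\leq T$.

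Let $|x_0|\geq r+2$. For small $\delta$ we can compare $u$ in $\{|x-x_0|<1\}\times(0,T)$ with the function
$$
\left(\frac{m-1}{2m\gamma}\,\frac{|x-x_0|^2}{2T-t}\right)^{1/(m-1)},
$$
which solves the porous medium equation. This gives $u(x_0,T)=0$.
\end{proof}

\section{The linearization. An estimate for the adjoint equation}\label{sec.adj}

In this section Eq. \eqref{eq1} is posed on a flat torus $\mathbb{T}$, with $0\leq\varrho\in L^{\infty}(\mathbb{T})$. We fix a smooth $U_0>0$, denote by $U^s$ the solution with initial condition $e^sU_0$, and write $U=U^0$. The next result converts sensitivity to the data at late times into an almost conserved moment.

\begin{proposition}\label{prop.adj}
Let $0\leq F\in C_c^{\infty}(\mathbb{T}\times(0,\infty))$ vanish for $t\leq T$, and set
$$
\cM=\frac{d}{ds}\Big|_{s=0}\iint F\,(U^s)^m\,dx\,dt, \qquad \cN=\iint(F+t|\partial_tF|)\,U^m\,dx\,dt.
$$
There is a test function $\psi$ with $\psi\leq m\|U_0\|_{\infty}^{m-1}\int_0^{\infty}\|F(t)\|_{\infty}\,dt$ such that
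\begin{equation}\label{adj}
\int U(t)\psi(t)\,dx\geq\cM-(m-1)\frac{t}{T}\cN \quad \text{for } t\in[0,T], \qquad \cE_0^T(U,\psi)\leq C(m,p)\,\cN.
\end{equation}
\end{proposition}
\begin{proof}
We use subscripts for time derivatives, and put
$$
g=U^m, \qquad b=mU^{m-1}, \qquad k=\frac{p}{m}\varrho U^{p-m}, \qquad \cA=\Delta-k.
$$
The linearization of \eqref{eq1} at $U$ is $\mathcal{L}\phi:=\phi_t-\cA(b\phi)$, and the equation itself reads
\begin{equation}\label{Ag}
U_t-\cA g=\frac{p-m}{m}\varrho U^p\geq0.
\end{equation}

\noindent \textbf{Step 1: three solutions of the linearized problem.} On bounded time intervals $U$ lies between two positive constants. The equation $g_t=b(\Delta g-\varrho g^{p/m})$ is then uniformly parabolic, and $g\in W^{2,1}_r$ for all $r<\infty$, see \cite{LSU}. By the implicit function theorem in $W^{2,1}_r$ with $r>N+2$, the solution depends smoothly on the data and on a constant factor multiplying $\varrho$. Therefore
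$$
w=\partial_sU^s\big|_{s=0}, \qquad z=\partial_{\lambda}S_{\lambda}U\big|_{\lambda=1}=U+(m-1)tU_t
$$
belong to $W^{2,1}_r$, and so does $U_t$ away from $t=0$ (this is the parameter trick of \cite{An90}). Differentiating the equation, we get
$$
\mathcal{L}w=0, \qquad \mathcal{L}U_t=0, \qquad \mathcal{L}z=(p-m)\varrho U^p, \qquad w(0)=z(0)=U_0.
$$
As in Lemma \ref{lem.basic}(a) we have $z\geq0$, whence
\begin{equation}\label{kt}
k_t\geq-\frac{p-m}{m-1}\,\frac{k}{t}.
\end{equation}

\noindent \textbf{Step 2: duality.} Let $\psi\in W^{2,1}_r$ solve the backward problem
\begin{equation}\label{back}
\psi_t+b\cA\psi=-bF, \qquad \psi=0 \ \text{ for large } t.
\end{equation}
The maximum principle gives $\psi\geq0$ and the stated upper bound. Put $J(t)=\int\varrho U^p\psi\,dx$. We apply the identity
$$
\frac{d}{dt}\int\phi\psi\,dx=\int\psi\mathcal{L}\phi\,dx-\int b\phi F\,dx
$$
to the three functions of Step 1. The choice $\phi=w$ gives $\int U_0\psi(0)\,dx=\cM$, and in particular $\cM\geq0$. Since $bz=mg+(m-1)tg_t$, the choice $\phi=z$ and an integration by parts give
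\begin{equation}\label{J}
(p-m)\int_0^{\infty}J\,dt=\iint g\,(F-(m-1)tF_t)\,dx\,dt-\cM\leq m\cN.
\end{equation}
The choice $\phi=U_t$ shows that, for $0<t\leq T$,
$$
\int U_t\psi\,dx=c_*:=-\iint gF_t\,dx\,dt, \qquad |c_*|\leq\frac{\cN}{T}.
$$
For these times, \eqref{back} and \eqref{Ag} yield
\begin{equation}\label{signed}
\int U\psi_t\,dx=-m\int\psi\cA g\,dx=-mc_*+(p-m)J.
\end{equation}
Adding the last two identities, we find that the derivative of $\int U\psi\,dx$ is at least $-(m-1)\cN/T$. This proves the first inequality in \eqref{adj}.

\medskip

\noindent \textbf{Step 3: $\psi$ is almost stationary.} Since $b_t$ and $k_t$ are locally bounded for $t>0$, difference quotients show that $\eta=\psi_t$ belongs to $W^{2,1}_r$ away from $t=0$. Dividing \eqref{back} by $b$ and differentiating, we obtain
$$
(\eta/b)_t+\cA\eta=k_t\psi-F_t.
$$
By Kato's inequality and \eqref{kt},
$$
(\eta_+/b)_t+\cA\eta_+\geq-\frac{p-m}{m-1}\,\frac{k\psi}{t}-|F_t|
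$$
in the sense of distributions. We test this inequality with $g$. Since $g/b=U/m$ and $g_t/b=U_t$, we get
$$
\frac1m\,\frac{d}{dt}\int U\eta_+\,dx\geq\int\eta_+(U_t-\cA g)\,dx-\frac{C}{t}J(t)-\int g|F_t|\,dx,
$$
with $C=C(m,p)$. The first term on the right is non-negative by \eqref{Ag}. As $\eta$ vanishes for large times,
$$
\int U(t)\eta_+(t)\,dx\leq C\int_t^{\infty}\frac{J(s)}{s}\,ds+\frac{m\cN}{T}.
$$
We integrate over $t\in(0,T)$. Fubini's theorem and \eqref{J} give $\int_0^T\int U\eta_+\leq C\cN$. Since $|\eta|=2\eta_+-\eta$, it follows from \eqref{signed} that
$$
\int_0^T\int U|\psi_t|\,dx\,dt\leq C\cN.
$$
Finally, \eqref{back} gives $mU^m|\Delta\psi|\leq U|\psi_t|+p\varrho U^p\psi$ for $t\leq T$. Together with \eqref{J}, this completes the proof.
\end{proof}

\section{Upper and lower bounds}\label{sec.bounds}

We return to $\real^N$. This section is not needed for Theorem \ref{th.main}.

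\subsection{The upper bound}

We first show that a solution loses most of its mass when crossing a sufficiently absorbing annulus.

\begin{lemma}\label{lem.block}
Assume (H1) or (H2). For every $\eta\in(0,1)$ there are $K,R_{\eta}\geq1$ with the following property. Let $u_0$ have mass at most $\mu$ and vanish outside $B_R$, with $R\geq R_{\eta}$. Let $R'=2^nR$, $n\geq2$, satisfy
$$
\mu^{p-m}(I(R')-I(2R))\geq K.
$$
Then at some time $u$ vanishes outside $B_{4R'}$ and has mass at most $\eta\mu$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\eta$, but not on $u,\mu,R,R'$. By \eqref{pme}, there is $T$ such that the mass in $B_{4R'}$ at time $t'=T\tau(\mu,R')$ is at most $\eta\mu$. Assume for contradiction that $u(t')$ does not vanish outside $B_{4R'}$. Lemma \ref{lem.prop} gives $\overline W(2R',2t')\geq\delta\mu (R')^{2-N}$. Now $W(2t')$ vanishes outside $B_{CR'}$, and $\Phi$ is non-increasing in $r$. Thus \eqref{flux} implies
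$$
\Phi(2R',2t')\geq2c_1\mu
$$
for some $c_1>0$.

Let $r=2^jR$ with $1\leq j\leq n-1$. By \eqref{pme}, there is $T_1$ such that the mass in $B_{4r}$ at time $T_1\tau(\mu,r)$ is at most $c_1\mu$. Put $t_r=\min\{2t',T_1\tau(\mu,r)\}$. We claim that $\Phi(4r,t_r)\geq c_1\mu$. This is clear if $t_r=2t'$. Otherwise it follows from the mass balance
$$
2c_1\mu\leq\Phi(4r,2t')\leq\int_{|x|>4r}A(t_r)\,dx+M(t_r)\leq\Phi(4r,t_r)+c_1\mu.
$$
By \eqref{flux}, we infer that $\overline W(s,t_r)\geq c\mu r^{2-N}$ for $s\in[r,2r]$. On the other hand, in $\{|x|>3r/4\}$ the function $W(t_r)$ is subharmonic, and it is bounded by $C\mu r^{2-N}$ because $u\leq C\mu r^{-N}$ there by \eqref{pme}. For large $r$, these properties imply
\begin{equation}\label{seen}
\int_{\Omega_r}\varrho W(t_r)\,dx\geq c\mu r^{2-N}\int_{\Omega_r}\varrho\,dx.
\end{equation}
Indeed, under (H1) this follows by integrating in polar coordinates. Under (H2), Caccioppoli's inequality shows that the functions $\mu^{-1}r^{N-2}W(r\,\cdot,t_r)$ are bounded in $H^1(\Omega_1)$. They therefore lie in a compact subset of $L^1(\Omega_1)$ consisting of non-negative, non-zero functions. If \eqref{seen} failed along a sequence $r\to\infty$, $c\to0$, such a function would be orthogonal to a weak-$*$ limit of $\varrho(r\,\cdot)/\omega(r)$, contrary to (H2).

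Jensen's inequality for the measure $\varrho\,dx\,dt$, together with \eqref{seen} and $t_r\leq T_1\tau(\mu,r)$, gives
$$
\int_0^{t_r}\int_{\Omega_r}\varrho u^p\,dx\,dt\geq c\mu^{p-m+1}r^{-d}\int_{\Omega_r}\varrho\,dx.
$$
The annuli are disjoint and the total absorbed mass is at most $\mu$. Summing over $j$ yields $1\geq c\mu^{p-m}(I(R')-I(2R))$, a contradiction for large $K$.
\end{proof}

\begin{proposition}\label{prop.upper}
Assume \eqref{doubling}, $I(\infty)=\infty$, and (H1) or (H2). Then, whatever the sign of $d$, the upper bound in \eqref{twosided} holds for large $t$, with $C$ independent of $u\in\cS$.
\end{proposition}
\begin{proof}
For large $R$, let $t(R)$ be the last time at which $u$ vanishes outside $B_R$. It is finite by Lemma \ref{lem.basic}(b). Fix $\eta$ by $\eta^{p-m}=1/(4D^4)$. Starting from a large $R_0$, let $R_j'$ be the first number of the form $2^nR_j$ with $I(R_j')\geq2I(2R_j)$, and put $R_{j+1}=4R_j'$. Then
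$$
I(R_j')-I(2R_j)\geq I(R_j), \qquad I(R_{j+1})\leq2D^4I(R_j).
$$
The numbers $y_j=M(t(R_j))^{p-m}I(R_j)$ always satisfy $y_{j+1}\leq2D^4y_j$. By Lemma \ref{lem.block}, applied from time $t(R_j)$, they satisfy $y_{j+1}\leq y_j/2$ whenever $y_j\geq K$. Hence $y_j\leq2D^4K$ for all large $j$.

It follows that $M(t(R))\leq C\mu_R$ for all large $R$, with $C$ independent of $u$. Applying \eqref{pme} from time $t(R)$, we get $t(2R)\geq c\cT(R)$. Since $\cT(LR)\geq L^{\gamma}\cT(R)$ for $L\geq1$, the function $u(t)$ vanishes outside $B_{C\cR(t)}$ for large $t$. We conclude by \eqref{giant}.
\end{proof}

\subsection{The lower bound}

In this subsection $d>0$. We say that $u$ \emph{contains $(\mu,R)$ at time $t$} if $u(t)\geq f$ for some continuous $f$ with
$$
\int f\,dx=\mu, \qquad 0\leq f\leq C_1\mu R^{-N}\one_{B_R}, \qquad C_1=(2C_0)^{N+1}.
$$
This property is preserved when $\mu$ is decreased. By Lemma \ref{lem.basic}(b), every $u\in\cS$ contains $(\mu,1)$ at some time, for all small $\mu$.

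\begin{lemma}\label{lem.step}
There is $\eps_0>0$ such that, for every weight, the following holds. Suppose that $u$ contains $(\mu,R)$ at time $t$, with $R\geq1$, and that $R'\geq2R$ satisfies $\mu^{p-m}I(R')\leq\eps_0$. Then $u$ contains $(\mu/2,R')$ at a time not exceeding $t+\tau(\mu,R')$. If $\mu^{p-m}I(\infty)\leq\eps_0$, then $M_{\infty}\geq\mu/2$.
\end{lemma}
\begin{proof}
Let $v$ be the solution with initial condition $f$. By \eqref{pme}, $v\leq C\mu\xi^{-N}\one_{B_{\xi}}$ with $\xi=R+C_0\ell$. Since $dt\leq C\mu^{1-m}\xi^{\gamma-1}d\xi$,
$$
\int_0^{\infty}v^p(x,t)\,dt\leq C\mu^{p-m+1}\int_{\max\{R,|x|\}}^{\infty}\xi^{-d-1}\,d\xi\leq C\mu^{p-m+1}(1+|x|)^{-d}.
$$
At the time when $C_0\ell=R'/2$, we have $v\leq C_1(\mu/2)(R')^{-N}\one_{B_{R'}}$. The mass lost until then is at most $C\mu^{p-m+1}I(R')\leq\mu/2$, if $\eps_0$ is small. This proves the first statement, and the second follows in the same way.
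\end{proof}

Assume \eqref{doubling}. Under (H1) or (H2), there is a locally bounded radial function $a$ with
\begin{equation}\label{major}
\varrho\leq a, \qquad \int_{B_r}a\,dx\leq C\left(1+\int_{B_{2r}}\varrho\,dx\right)\leq Cr^dI(r), \qquad r\geq1.
\end{equation}
In the case (H2), take $a=\omega(2^j)$ on $\Omega_{2^j}$, $j\geq0$, and a constant on $B_1$.

Put $a_R(y)=I(R)^{-1}R^{N-d}a(Ry)$ for $R\geq1$, and let $G_L$ be the Dirichlet Green operator of $-\Delta$ in $B_L$, $L\geq1$. By \eqref{major}, $\int_{B_s}a_R\leq C_Ls^d$ for $1/R\leq s\leq L$, while $\int_{B_s}a_R\leq CR^{N-d}s^N$ for $s\leq1/R$. As $a_R$ is radial,
\begin{equation}\label{kato}
\|G_La_R\|_{\infty}=\int_0^L\frac{\int_{B_s}a_R}{\omega_Ns^{N-1}}\,ds\leq CR^{-N(p-m)}+C_L\int_0^Ls^{N(p-m)-1}\,ds\leq C_L.
\end{equation}

\begin{proposition}\label{prop.lower}
Assume $d>0$, \eqref{doubling}, \eqref{major} and $I(\infty)=\infty$. Then every $u\in\cS$ satisfies the lower bound in \eqref{twosided} for large $t$, with some $c=c(u)>0$.
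\end{proposition}
\begin{proof}
Constants may now depend on $u$. Let $R_0=1$, and let $R_{j+1}$ be the first number of the form $2^nR_j$ with $\mu_{R_{j+1}}\leq\mu_{R_j}/2$. By \eqref{doubling}, $\mu_{R_{j+1}}\geq c\mu_{R_j}$. Fix a small $\eps>0$. By induction, Lemma \ref{lem.step} shows that $u$ contains $(\eps\mu_{R_{j+1}},R_j)$ at a time bounded by $C\sum_{i\leq j}\cT(R_i)\leq C\cT(R_j)$. Given $R\geq2$, choose $j$ with $2R_j\leq R<2R_{j+1}$ and apply the lemma once more. We find that, for all small $\eps'>0$ independent of $R$, the solution contains $(\eps'\mu_R,R)$ at a time not exceeding $C\cT(R)$.

Take the solution starting from the corresponding function $f$, and rescale it by \eqref{scal} with $\mu=\eps'\mu_R$. We obtain a solution $v\leq C_1$ whose initial condition $v_0$ has mass one and vanishes outside $B_1$, and whose weight is at most $(\eps')^{p-m}a_R$. By \eqref{W}, \eqref{pme} and \eqref{kato}, we have on $B_1$
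$$
\int_0^Tv^m\,ds\geq G_2v_0-G_2v(T)-TC_1^p(\eps')^{p-m}G_2a_R\geq c_N-CT^{-N/\gamma}-CT(\eps')^{p-m}.
$$
We fix first $T\geq1$ and then $\eps'$ so that the right hand side is at least $c_N/2$. Since $v\leq C_1$, for each $y\in B_1$ there is $s\in[c,T]$ with $v(y,s)\geq c$. Lemma \ref{lem.basic}(a) then gives $v(T)\geq c$ on $B_1$.

In the original variables,
$$
u\geq c\mu_RR^{-N}=c\,(R^2/\cT(R))^{1/(m-1)} \quad \text{on } B_R
$$
at some time in $[\cT(R),C\cT(R)]$. By Lemma \ref{lem.basic}(a), the same holds at time $t=C\cT(R)$ with a smaller $c$. Since then $R\geq C^{-1/\gamma}\cR(t)$, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec.thm}

\subsection{Proof of Theorem \ref{th.main}}

Clearly (a) implies (b). We show that (b) implies (c) and that (c) implies (a).

\begin{proof}[Proof that (b) implies (c)]
Suppose that $u$ carries an asymptotic conservation law. By Lemma \ref{lem.basic}(c), in order to contradict (b) it suffices to show that $\sup_v\Lambda(v,u)=\infty$ for this $u$.

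Fix $L>4$ and a small $\eps>0$ depending on $L$. Apply Lemma \ref{lem.moment}(b), and divide each test function by its moment at time $t_*$, which is at least one. We obtain $t_*>0$ such that, for every $T>t_*$, some test function satisfies
\begin{equation}\label{late}
\int u(t_*)\psi(t_*)\,dx=1, \qquad \cE_{t_*}^T(u,\psi)\leq\eps.
\end{equation}
Let $v\in\cS$ have initial condition $Lu(t_*)$. By Lemma \ref{lem.basic}(a),
\begin{equation}\label{vbound}
v(t)\leq Lu(t_*+L^{m-1}t).
\end{equation}
Given $t>0$, choose $\psi$ as in \eqref{late} with $T=t_*+L^{m-1}t$, and put $\overline\psi(t')=\psi(t_*+L^{m-1}t')$. By \eqref{vbound} and a change of variable, $\cE_0^t(v,\overline\psi)\leq L^{p-m+1}\eps\leq L/2$. Thus \eqref{mom1} gives
$$
\int v(t)\psi(T)\,dx\geq L/2.
$$

Suppose now that $\Lambda(v,u)<\lambda\leq L$. Take $t\geq t_*$ so large that $v(t)\leq\lambda^2u(s)$, where $s=\lambda^{m-1}t$. Then $t_*\leq s\leq T\leq2L^{m-1}s$, and \eqref{mom1}, \eqref{mom2} give
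$$
\int u(s)\psi(T)\,dx\leq1+\eps+2^{1/(m-1)}L\eps\leq2.
$$
Therefore $\lambda^2\geq L/4$. This proves $\Lambda(v,u)\geq\sqrt{L}/2$, and $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Suppose that $\Lambda(v,u)>1$ for some $u,v\in\cS$. We construct an asymptotic conservation law. By Lemma \ref{lem.basic}, after shifting $u$ in time we have $v_0\leq Lu_0$ for some $L=e^S>1$, and still $\Lambda(v,u)>1$. Let $u^s$ be the solution with initial condition $e^su_0$. Enlarging $v$, we may assume that $v=u^S$. Note that
\begin{equation}\label{order}
u\leq u^s\leq S_Lu, \qquad 0\leq s\leq S.
\end{equation}

\noindent \textbf{Step 1: an averaged form of the assumption.} Fix $\lambda\in(1,\Lambda(v,u))$ and define $h$ by $e^{4h}=\lambda^{m-1}$. There are points $(x_n,t_n)$ with $t_n\to\infty$ and $v(x_n,t_n)>\lambda^2u(x_n,e^{4h}t_n)$. Put $\Theta_n=t_n^{1/(m-1)}v(x_n,t_n)>0$. By Lemma \ref{lem.basic}(a),
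\begin{equation}\label{gap}
v(x_n,t)\geq\Theta_nt^{-1/(m-1)}\geq\lambda u(x_n,t), \qquad t\in[t_n,e^{4h}t_n].
\end{equation}
Let $\phi$ be smooth and non-increasing, with $\phi=1$ on $[0,h]$ and $\phi=0$ on $[2h,\infty)$. For $0<\eps<h/S$ and $s\in[0,S]$, define
$$
\zeta_n^s(t)=e^{-\eps s}\phi\big(|\ln(t/t_n)-2h|+\eps s\big).
$$
These functions are smooth and supported in $[t_n,e^{4h}t_n]$. They have been chosen so that
\begin{equation}\label{HJ}
\partial_s\zeta_n^s=-\eps\left(\zeta_n^s+t|\partial_t\zeta_n^s|\right).
\end{equation}
We fix $\eps$ so small that
$$
\lambda^m\int\zeta_n^S\,t^{-m/(m-1)}\,dt>\int\zeta_n^0\,t^{-m/(m-1)}\,dt.
$$
By scaling, this condition does not depend on $n$. Together with \eqref{gap}, it gives $\int\zeta_n^Sv^m(x_n,t)\,dt>\int\zeta_n^0u^m(x_n,t)\,dt$. By continuity, there are $0\leq\chi_n\in C_c^{\infty}(\real^N)$ and $c_n>0$ such that $F_n^s=\chi_n(x)\zeta_n^s(t)$ satisfies
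\begin{equation}\label{gain}
\iint F_n^S(u^S)^m\,dx\,dt-\iint F_n^0(u^0)^m\,dx\,dt=2Sc_n.
\end{equation}

\noindent \textbf{Step 2: test functions for intermediate solutions.} Fix $n$. Choose a cube whose interior contains the supports of $\chi_n$ and of $v(e^{4h}t_n)$, and regard it as a torus $\mathbb{T}$. Up to time $e^{4h}t_n$, all the $u^s$ are solutions on $\mathbb{T}$. For $\delta\in(0,1)$, take a smooth $U_0$ on $\mathbb{T}$ with $u_0+\delta\leq U_0\leq u_0+2\delta$, and let $U^s$ start from $e^sU_0$. On this time interval,
\begin{equation}\label{approx}
U^s\geq u^s, \qquad \|U^s(t)-u^s(t)\|_1\leq2L\delta|\mathbb{T}|.
\end{equation}
For small $\delta$, it follows from \eqref{gain} that $s\mapsto\iint F_n^s(U^s)^m$ increases by at least $Sc_n$ over $[0,S]$. Its derivative is therefore at least $c_n$ at some $s_n\in[0,S]$. By \eqref{HJ}, this means that
$$
\cM-\eps\cN\geq c_n,
$$
where $\cM$ and $\cN$ are the quantities of Proposition \ref{prop.adj} for the solution $U^{s_n}$, with $F=F_n^{s_n}$ and $T=t_n$.

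Let $\psi_n$ be the test function given by that proposition, divided by $\cM$ and extended periodically. Then
$$
\int_{\mathbb{T}} U^{s_n}(t)\psi_n(t)\,dx\geq1-\frac{(m-1)t}{\eps t_n} \quad \text{for } t\leq t_n, \qquad \cE_0^{t_n}(U^{s_n},\psi_n)\leq\frac{C}{\eps},
$$
where $\cE$ is computed on $\mathbb{T}$. Since $\cM\geq c_n$, the function $\psi_n$ is bounded independently of $\delta$. By \eqref{approx}, we can thus fix $\delta=\delta_n$ so small that, in $\real^N$,
\begin{equation}\label{inter}
\int u^{s_n}(t)\psi_n(t)\,dx\geq\frac12 \quad \text{for } t\leq ct_n, \qquad \cE_0^{t_n}(u^{s_n},\psi_n)\leq\frac{C}{\eps},
\end{equation}
with $c,C>0$ independent of $n$.

\medskip

\noindent \textbf{Step 3: passing to a single solution.} By Lemma \ref{lem.moment}(b), there are a subsequence and $t_*>0$ such that, for each $T>t_*$,
$$
\cE_{t_*}^T(u^{s_n},\psi_n)\leq\frac{1}{8L} \qquad \text{for all large } n.
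$$
Let $t^*=L^{m-1}t_*$, fix $T>t^*$ and take $n$ large. By \eqref{order}, \eqref{mom2} and \eqref{inter},
$$
\int u(t^*)\psi_n(t^*)\,dx\geq\frac1L\int u^{s_n}(t_*)\psi_n(t^*)\,dx\geq\frac1L\left(\frac12-\frac18\right).
$$
Moreover, $\cE_{t^*}^T(u,\psi_n)\leq1/(8L)$ because $u\leq u^{s_n}$. By \eqref{mom1}, $\int u\psi_n\,dx\geq1/(4L)$ throughout $[t^*,T]$. The test functions $4L\psi_n(\cdot+t^*)$ show that $u(\cdot+t^*)$ carries an asymptotic conservation law.
\end{proof}

\begin{proof}[Proof of the last statement]
Let $K^{-1}\varrho\leq\widetilde\varrho\leq K\varrho$, and suppose that $u$ carries an asymptotic conservation law for $\varrho$. Choose $L$ with $L^{p-m}\geq K$, and then $t_*$ as in \eqref{late} with $KL^{p-m+1}\eps\leq L/2$. Let $v$ be the solution with weight $\widetilde\varrho$ starting from $Lu(t_*)$. Since $\widetilde\varrho\geq L^{m-p}\varrho$, estimate \eqref{vbound} still holds. Hence $\cE_0^t(v,\overline\psi)\leq L/2$ for the weight $\widetilde\varrho$, and $\int v\overline\psi\,dx\geq L/2$ on $[0,t]$. So $v$ carries an asymptotic conservation law. The converse follows by symmetry.
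\end{proof}

\subsection{Proof of Theorem \ref{th.mass}}

We begin with a remark valid in any dimension. The solution to the porous medium equation starting from $u(t_0)$ at time $t_0$ lies above $u$, at $L^1$ distance at most $M(t_0)-M_{\infty}$, and it approaches $\cB_{M(t_0)}$ in $L^1$, see \cite[Chapter 18]{VPME}. Letting $t_0\to\infty$, we obtain
\begin{equation}\label{bar}
M_{\infty}>0 \quad\Longrightarrow\quad \|u(t)-\cB_{M_{\infty}}(t)\|_1\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.mass}]
Suppose that \eqref{schr} has a solution with $0<h\leq1$. By \eqref{pme}, any $u\in\cS$ satisfies $u\leq C(1+|x|)^{-N}$, so $\varrho u^{p-m}\leq KV$ for some $K\geq1$. Since $\Delta h^K\geq KVh^K$, the integral $\int u(t)h^K\,dx$ is non-decreasing. Hence $M_{\infty}>0$, and \eqref{bar} applies.

Conversely, suppose that $M_{\infty}>0$ for some $u\in\cS$. Let $\Gamma$ be the Newtonian kernel, and now write $W$, $A$ for the functions in \eqref{W} at $t=\infty$. Since $\Gamma*u(t)\to0$ uniformly,
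$$
W=\Gamma*(u_0-A), \qquad M_{\infty}=\int(u_0-A)\,dx.
$$
Put $\delta=M_{\infty}/2$. For small $\theta\in(0,1)$, the times at which $u(x,t)\leq\theta(1+|x|)^{-N}$ contribute to $W(x)$ at most
$$
\int_0^{\infty}\min\{\theta(1+|x|)^{-N},Ct^{-N/\gamma}\}^m\,dt\leq C\theta^{(N-2)/N}(1+|x|)^{2-N}\leq\delta\Gamma(x).
$$
Considering the remaining times, we get
$$
A\geq cV(W-\delta\Gamma), \qquad c=\theta^{p-m}<1.
$$
Let $h_R$ solve $\Delta h_R=cV\one_{B_R}h_R$ with $h_R\to1$ at infinity. Then $0<h_R\leq1$, $h_R$ is non-increasing in $R$, and $1-h_R=\Gamma*(cV\one_{B_R}h_R)$. By Fubini's theorem,
\begin{align*}
M_{\infty}&=\int h_R(u_0-A)\,dx+\int_{B_R}cVh_RW\,dx\\
&\leq\int h_Ru_0\,dx+\delta\int_{B_R}cVh_R\Gamma\,dx\leq\int h_Ru_0\,dx+\delta.
\end{align*}
Thus $h=\lim_Rh_R$ is a non-trivial, hence positive, solution to $\Delta h=cVh$. The function $h^{1/c}$ is a subsolution to \eqref{schr} and the constant $1$ is a supersolution, so there is a solution between them.
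\end{proof}

\subsection{Proof of Theorem \ref{th.test} and Corollary \ref{cor.power}}

\begin{proof}[Proof of Theorem \ref{th.test}, parts (a) and (b)]
If $I(\infty)<\infty$, Lemma \ref{lem.step} gives $M_{\infty}>0$, and \eqref{bar} applies. The constant $\psi=1/M_{\infty}$ satisfies \eqref{law}, so the equation is not universal. This part only uses $d>0$.

Let $I(\infty)=\infty$ and fix $u\in\cS$. By Proposition \ref{prop.lower}, for $\lambda\geq1$ and large $t$,
$$
\lambda S_{\lambda}u(t)\geq c\lambda\left(\frac{\cR(\lambda^{m-1}t)^2}{t}\right)^{1/(m-1)}\one_{B_{c\cR(\lambda^{m-1}t)}}.
$$
By \eqref{doubling}, $\cR(\lambda^{m-1}t)/\cR(t)\to\infty$ as $\lambda\to\infty$, uniformly in $t$. For one fixed $\lambda$, the right hand side therefore exceeds the upper bound of Proposition \ref{prop.upper}. Hence $\Lambda(v,u)\leq\lambda$ for all $v\in\cS$, and Theorem \ref{th.main} gives universality. Finally, \eqref{univ} transfers the lower bound from $u$ to all of $\cS$ with a common constant.
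\end{proof}

\begin{proof}[Proof of Theorem \ref{th.test}, part (c)]
We now have $I(LR)/I(R)\to1$ for every $L>0$. The estimate
$$
\int_{B_r}\varrho\,dx\leq(1+\eps r)^dI(r)+(1+r)^d(I(r)-I(\eps r)), \qquad \eps\in(0,1),
$$
and \eqref{major} show that $\int_{B_r}a=o(r^dI(r))$. By dominated convergence in \eqref{kato}, for every $L$,
\begin{equation}\label{small}
\int_{B_L}a_R\,dy\to0, \qquad \|G_La_R\|_{\infty}\to0 \qquad \text{as } R\to\infty.
\end{equation}
Let $u_R(y,s)=\mu_R^{-1}R^Nu(Ry,\cT(R)s)$, whose weight is at most $a_R$, and let $M_R=M(\cT(R))/\mu_R$ be its mass at $s=1$. Note that $\cR(s\cT(R))/R\to s^{1/\gamma}$. By \eqref{twosided}, for each $s_0\in(0,1]$ and large $R$,
\begin{equation}\label{start}
u_R(s_0)\leq Cs_0^{-N/\gamma}\one_{\{|y|\leq Cs_0^{1/\gamma}\}}, \qquad c\leq M_R\leq C.
\end{equation}

We claim that $u_R-\cB_{M_R}\to0$ uniformly on $\real^N\times[s_1,s_2]$, whenever $0<s_1<s_2$. Let $s_0<s_1/2$, and let $P_R\geq u_R$ solve the porous medium equation with $P_R(s_0)=u_R(s_0)$. By \eqref{small}, its mass is $M_R+o(1)$. By \eqref{start}, compactness and the uniqueness of the source-type solution \cite{VPME}, $P_R-\cB_{M_R}$ is uniformly as small as we wish on $\real^N\times[s_1/2,s_2]$, if $s_0$ is small and then $R$ is large. Subtracting the identities \eqref{W} for $P_R$ and $u_R$, we find, with $B_L$ containing their supports,
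$$
0\leq\int_{s_0}^{s_2}(P_R^m-u_R^m)\,ds\leq C(s_0,s_2)\|G_La_R\|_{\infty}\to0.
$$
Finally, by Lemma \ref{lem.basic}(a), $u_R^m(y,s)$ is at least $(1-\eps)^{m/(m-1)}$ times the average of $u_R^m(y,\cdot)$ over $[(1-\eps)s,s]$. This gives the matching lower bound and proves the claim. Taking $s=1$ yields the first relation in \eqref{slow}.

For $|y|\geq1$ and large $R$, \eqref{start} shows that $u_R(y,s)=0$ for $s\leq c$. For $s\geq1$, \eqref{pme} and \eqref{start} give $\|u_R(s)\|_{\infty}^p\leq Cs^{-Np/\gamma}$, which is integrable because $d>0$. Since $\cB_M=S_M\cB_1$, the claim implies that, uniformly for $|x|=R\to\infty$,
\begin{equation}\label{absorbed}
\int_0^{\infty}u^p(x,t)\,dt=(\kappa+o(1))\,M(\cT(R))^{p-m+1}R^{-d}.
\end{equation}
Let $Q(R)$ be the total mass absorbed outside $B_R$. As $M_{\infty}=0$, the number $M(\cT(R))$ is the total mass absorbed after time $\cT(R)$. In rescaled variables, these two quantities differ only through the absorption in $\{|y|>1,\ s<1\}$ and in $\{|y|<1,\ s>1\}$. Both contributions tend to zero, by \eqref{small} and the bounds just stated. Hence $Q(R)\sim M(\cT(R))$, and \eqref{absorbed} becomes
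$$
Q'(R)=-(\kappa+o(1))\,Q(R)^{p-m+1}I'(R) \qquad \text{for almost every } R.
$$
Integrating, we obtain $Q(R)^{m-p}\sim(p-m)\kappa I(R)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.power}]
If $p<p_F(\sigma)$, then for large arguments $I(R)$ is comparable to $R^{\sigma+2-N(p-m)}$ and $\cR(t)$ to $t^{\beta}$. Proposition \ref{prop.upper} applies in every dimension, and $U(\cdot+1)\in\cS$ satisfies the lower bound in \eqref{twosided}. Universality follows as in the proof of Theorem \ref{th.test}(b). Applying \eqref{univ} to $u$ and $U(\cdot+1)$ gives (a).

If $p=p_F(\sigma)$, then $d=N+\sigma>0$ and $I(\cR(t))\sim(\omega_N/\gamma)\ln t$. The substitution $\xi=s^{-1/\gamma}$ shows that $\kappa\omega_N/\gamma=\int|x|^{\sigma}\cB_1(x,1)^p\,dx$. Thus (b) follows from Theorem \ref{th.test}(c).
\end{proof}

\subsection{Proof of Theorem \ref{th.half}}

Put
$$
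\beta_0=\frac{p-m}{2(p-1)}, \qquad \beta_1=\frac{1}{(N+1)(m-1)+2}.
$$
The sign of $\beta_0-\beta_1$ is that of $p-m-2/(N+1)$. We use the dipole solution of Hulshof and V\'azquez \cite{HV93}: the porous medium equation in $\{x_1>0\}$, with zero boundary values, has a solution $t^{-(N+1)\beta_1}f_D(xt^{-\beta_1})$ whose profile $f_D\not\equiv0$ is continuous, non-negative and compactly supported.

\begin{lemma}\label{lem.half}
Let $\varrho=\one_{\{x_1<0\}}$, $\beta>\beta_1$ and $\beta\geq\beta_0$. There is $C>0$ such that, for every $u\in\cS$ and all large $t$, $u(t)$ vanishes outside $B_{Ct^{\beta}}$.
\end{lemma}
\begin{proof}
Fix $0\leq f\in C_c(B_2)$ with $f\geq C_0$ on $B_1$, and let $v_K$ be the solution with weight $K\varrho$ starting from $f$. The energy and mass inequalities give
\begin{equation}\label{energy}
\iint|\nabla v_K^m|^2\,dx\,dt+K\iint\varrho v_K^p\,dx\,dt\leq C.
\end{equation}
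As $K\to\infty$, the functions $v_K$ therefore decrease to a limit which vanishes almost everywhere in $\{x_1<0\}$, and which solves the Dirichlet problem for the porous medium equation in $\{x_1>0\}$. By comparison with a rescaled and translated dipole, this limit vanishes outside $B_{Ct^{\beta_1}}$ for $t\geq1$. By Lemma \ref{lem.prop}, there is a constant $C_2$ such that, for each $T\geq1$ and all $K\geq K(T)$, $v_K(T)$ vanishes outside $B_{C_2T^{\beta_1}}$. We fix $T>1$ with $C_2T^{\beta_1}\leq T^{\beta}/2$.

Suppose that $u(t)$ vanishes outside $B_R$. Then
\begin{equation}\label{tilde}
\widetilde u(y,s)=(t/R^2)^{1/(m-1)}u(Ry,t(1+s))
\end{equation}
is a solution with weight $K\varrho$, where $K=(Rt^{-\beta_0})^{2(p-1)/(m-1)}$, and $\widetilde u(0)\leq f$ by \eqref{giant}. Write $R=\xi t^{\beta}$. If $t\geq1$ and $\xi$ is at least a suitable constant $\xi_*$, then $K\geq K(T)$. In that case $u(Tt)$ vanishes outside the ball of radius $(\xi/2)(Tt)^{\beta}$. Iterating, we reach $\xi=\xi_*$ after finitely many steps and keep this value afterwards. The lemma follows with $C=\xi_*T^{\beta}$.
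\end{proof}

\begin{proof}[Proof of Theorem \ref{th.half}]
If $p>m+2/N$, then $I(\infty)<\infty$, and the proof of Theorem \ref{th.test}(a) applies.

If $m+2/(N+1)<p<m+2/N$, then \eqref{doubling} holds, \eqref{major} holds with $a=1$, and $\cR(t)$ is comparable to $t^{\beta_0}$ for large $t$. Lemma \ref{lem.half} with $\beta=\beta_0$ and \eqref{giant} give the upper bound in \eqref{twosided}. Proposition \ref{prop.lower} gives the lower bound. Universality follows as in the proof of Theorem \ref{th.test}(b).

Finally, let $p<m+2/(N+1)$, and take $\beta\in(\beta_1,1/\gamma)$. Lemma \ref{lem.half} and \eqref{giant} give $M(t)\leq Ct^{(\beta\gamma-1)/(m-1)}\to0$. For large $t$, the solution vanishes outside $B_R$ up to time $2t$, with $R=Ct^{\beta}$ and $C\geq1$. The function $\widetilde u$ in \eqref{tilde} is then supported in $\overline B_1$ for $s\leq1$. It satisfies \eqref{energy} with $K\geq t^{\nu}$, where $\nu=2(p-1)(\beta_1-\beta_0)/(m-1)>0$ does not depend on $\beta$. Averaging over the slab $\{-h<y_1<0\}$ and using H\"older's inequality, we find
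$$
\int_0^1\int_{\{y_1=0\}}\widetilde u^m\leq\int_0^1\int_{\{-h<y_1<0\}}\left(\frac{\widetilde u^m}{h}+|\nabla\widetilde u^m|\right)\leq C\left(\frac{K^{-m/p}}{h}+h^{1/2}\right).
$$
We choose $h=K^{-2m/(3p)}$ and undo the rescaling, to get
$$
\int_t^{2t}\int_{\{x_1=0\}}u^m\leq Ct^{(\beta/\beta_1-1)/(m-1)-\nu m/(3p)}.
$$
The exponent is negative for $\beta$ close to $\beta_1$. Summing over dyadic intervals gives
$$
E:=\int_0^{\infty}\int_{\{x_1=0\}}u^m<\infty.
$$
The derivative of $\int(x_1)_+u(t)\,dx$ is $\int_{\{x_1=0\}}u^m$. This moment thus increases to a finite limit, which is positive by Lemma \ref{lem.basic}(b). If $\psi_{\delta}\geq(x_1)_+$ are the mollifications of $(x_1)_+$ by an even kernel, then $\lim_{\delta\to0}\cE_0^T(u,\psi_{\delta})\leq E$ for every $T$. Hence a time shift of $u$ carries an asymptotic conservation law, and by Theorem \ref{th.main} the equation is not universal.
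\end{proof}

\end{document}
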